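\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Parity Proof That $3$-Regular Graphs\\ Are $2$-Reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostochka, Nahvi, West, and Zirlin showed that a $3$-regular graph can be
recovered from the multiset of its subgraphs formed by deleting two vertices.
We give a short proof using the sign of a permutation.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.  Listing the $k$-vertex induced
subgraphs of a graph, up to isomorphism and with multiplicity, produces its
{\it $k$-deck}; the entries are {\it cards}.  An $n$-vertex graph $G$ is
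{\it $\ell$-reconstructible} when every $n$-vertex graph with the same
$(n-\ell)$-deck is isomorphic to $G$.  In these terms, the Reconstruction
Conjecture of Kelly and Ulam~\cite{Kel,Ulam} says that graphs with at least
three vertices are $1$-reconstructible.  A more general conjecture
(see~\cite{Kel,Man}) says that for each $\ell$, only finitely many graphs fail
to be $\ell$-reconstructible.  Kostochka and West~\cite{KW} surveyed the subject.

Kelly~\cite{Kel} observed that regular graphs are $1$-reconstructible, and
Mohar asked whether this remains true with two vertices deleted
(see~\cite{KNWZ}).  Regularity itself can be recognized, since
Chernyak~\cite{Che} recovered the vertex degrees from the $(n-2)$-deck for
$n\ge6$.  Spinoza and West~\cite{SW} treated graphs of maximum degree $2$ for
all $\ell$, and West and Zhu~\cite{WZ} answered Mohar's question for strongly
regular graphs with at least six vertices.  Kostochka, Nahvi, West, and Zirlin
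answered it for degree $3$.

\begin{theorem}[\cite{KNWZ}]\label{main}
All $3$-regular graphs are $2$-reconstructible.
\end{theorem}

Their proof, the only earlier one that we know, uses a chain of ten lemmas on
the ways in which cycles of lengths $g$ and $g+1$ can meet in a counterexample
of girth $g$.  We replace that analysis with a parity argument.  In a
counterexample, exchanging the edges that leave a shortest cycle at two
consecutive vertices switches between two isomorphism classes.  Moving all the
departing edges one step around the cycle takes $g-1$ such exchanges, yet it
preserves the isomorphism class.  This is a contradiction when $g$ is even.
A reflection does the same job when $g=3$, and for larger odd $g$ the argument
applies to a cycle with one chord.

Our proof is self-contained, but it shares some ingredients with~\cite{KNWZ},
including the practice of moving freely among all graphs with the given deck.
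For a shortest cycle, the exchange in our Lemma~\ref{exchange} appears
in~\cite[Lemma~2.6]{KNWZ}, and our Lemma~\ref{small} adapts the count
in~\cite[Lemma~3.11]{KNWZ}.  Chains of forced moves between two reconstructions
are also familiar in edge-reconstruction; see Myrvold, Ellingham, and
Hoffman~\cite{MEH}.  The new steps are to compose the exchanges into an odd
symmetry of a subgraph and to apply this to a smallest subgraph with more edges
than vertices.

\section{Preliminaries}

Fix the $(n-2)$-deck of a $3$-regular $n$-vertex graph, and call every
$n$-vertex graph with this deck a {\it reconstruction}.  If $n=4$, then all six
cards are edges and $K_4$ is the only reconstruction, so let $n\ge6$.

\begin{lemma}\label{regular}
All reconstructions are $3$-regular, and they have a common girth $g$.
\end{lemma}
\begin{proof}
We use Kelly's counting argument~\cite{Kel}.  A subgraph with $k$ vertices lies
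in $\binom{n-k}{2}$ cards, so the deck determines the numbers of edges and of
$3$-vertex paths.  Thus it determines $\sum_v d(v)$ and
$\sum_v\binom{d(v)}{2}$, and hence $\sum_v(d(v)-3)^2$.  The last sum is
therefore $0$ in every reconstruction.

Deleting two adjacent vertices from a reconstruction leaves $3n/2-5$ edges.
This is at least $n-2$, so a cycle remains.  Hence the girth is at most $n-2$,
and it equals the least length of a cycle in a card.
\end{proof}

From now on, suppose that the reconstructions are not all isomorphic.  Let $x$
and $y$ be distinct vertices of a reconstruction $G$.  Any reconstruction $H$
with $H\not\cong G$ has $G-\{x,y\}$ as a card, so its vertices can be named to
make $V(H)=V(G)$ and $H-\{x,y\}=G-\{x,y\}$.  With such a naming, we call $H$ a
{\it rival of $G$ at $\{x,y\}$}.  Every reconstruction has a rival at every
pair of vertices, and interchanging the names $x$ and $y$ in a rival at
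$\{x,y\}$ again gives a rival.  We write $N_G(v)$ for the neighborhood of $v$
in $G$.

\begin{lemma}\label{rival}
If $H$ is a rival of $G$ at $\{x,y\}$, then the following hold.
\begin{enumerate}
\item[\rm(a)] Each vertex outside $\{x,y\}$ has equally many neighbors in
$\{x,y\}$ in $G$ and in $H$.  Also, $xy\in E(H)$ if and only if $xy\in E(G)$.
\item[\rm(b)] $N_H(x)\ne N_G(x)$ and $N_H(y)\ne N_G(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In either graph, a vertex with degree $j$ in the common card has $3-j$
neighbors in $\{x,y\}$.  The card has $3n/2-5$ edges if $x$ and $y$ are
adjacent and $3n/2-6$ edges otherwise.  This proves (a).  By (a), either
equality in (b) would imply the other, making $H=G$.
\end{proof}

\begin{lemma}\label{small}
Some reconstruction has a subgraph with fewer than $2g$ vertices that has more
edges than vertices.
\end{lemma}
\begin{proof}
Let $G$ be a reconstruction with the fewest $g$-cycles.  Let $a,x,b$ be
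consecutive vertices on a $g$-cycle $C$ in $G$, and let $y$ be the third
neighbor of $x$.  A shortest cycle has no chord, so $y\notin V(C)$.

Let $H$ be a rival of $G$ at $\{x,y\}$.  By Lemma~\ref{rival}(a), in $H$ the
vertices $x$ and $y$ are adjacent, and each of $a$ and $b$ has a neighbor in
$\{x,y\}$.  These neighbors differ, since a common one could be named $x$,
giving $N_H(x)=N_G(x)$.  Thus the path $C-x$ extends to a $(g+1)$-cycle $C'$ in
$H$ through the edge $xy$.

Since $H$ has at least as many $g$-cycles as $G$, and $C$ does not lie in the
common card, some $g$-cycle $D$ in $H$ contains $x$ or $y$.  The cycles $C'$
and $D$ each use two of the three edges at that vertex, so they share an edge.
Hence $C'\cup D$ has at most $2g-1$ vertices.  Being connected and containing
two distinct cycles, it has more edges than vertices.
\end{proof}

\section{Symmetries of Small Subgraphs}

We will show that the edges leaving certain smallest subgraphs can be permuted
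at will, with the sign of the permutation deciding which reconstruction
results.  Such a subgraph then cannot have an odd symmetry.  We finish by
finding one that does.

For $r\in\{0,1\}$, consider all nonempty induced subgraphs $F$ of all
reconstructions such that $|E(F)|\ge|V(F)|+r$.  Those with the fewest vertices
are the {\it $r$-cores}, and a {\it core} is a $0$-core or a $1$-core.  The
$0$-cores are the $g$-cycles.  By Lemma~\ref{small}, the $1$-cores have fewer
than $2g$ vertices.  In a core every vertex has degree $2$ or $3$, since
deleting a vertex of smaller degree would contradict minimality; we speak of
its {\it $2$-vertices} and {\it $3$-vertices}.  By Lemma~\ref{rival}(a),
passing to a rival at $\{x,y\}$ preserves the number of edges induced by any
set containing $x$ and $y$, which yields the following.

\begin{observation}\label{stay}
If $G[S]$ is an $r$-core and $H$ is a rival of $G$ at a pair of vertices in
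$S$, then $H[S]$ is an $r$-core.
\end{observation}

Let $F$ be a core in a reconstruction $G$.  Each $2$-vertex $v$ of $F$ has
exactly one neighbor $v^*$ outside $F$; these neighbors need not be distinct.
For a permutation $\pi$ of the $2$-vertices of $F$, form $G_\pi$ from $G$ by
replacing each edge $vv^*$ with $\pi(v)v^*$.  Note that $F$ is also an induced
subgraph of $G_\pi$, and that $(G_\pi)_\tau=G_{\tau\pi}$.

\begin{lemma}\label{exchange}
Let $F$ be a core in a reconstruction $G$, and let $\tau$ be the transposition
of two $2$-vertices $x$ and $y$ at distance at most $2$ in $F$.  Every
reconstruction not isomorphic to $G$ is isomorphic to $G_\tau$.
\end{lemma}
\begin{proof}
View the given reconstruction as a rival $H$ of $G$ at $\{x,y\}$.  Let
$S=V(F)$, let $P$ be a shortest $x,y$-path in $F$, and let $xa$ and $yb$ be the
edges of $F$ at $x$ and $y$ that are not in $P$ (possibly $a=b$).  By
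Lemma~\ref{rival}(a), $H$ contains $P$, and the four other edges of $H$ at
$\{x,y\}$ lead to $a,b,x^*,y^*$, counted with multiplicity.

By Observation~\ref{stay}, $H[S]$ has no vertex of degree $1$, so the edges
leading to $a$ and $b$ start at different vertices of $\{x,y\}$.  Interchanging
the names $x$ and $y$ in $H$ if necessary, we have $xa,yb\in E(H)$.  The last
two edges now make $H$ equal to $G$ or to $G_\tau$, and $H\ne G$.
\end{proof}

Call an automorphism of a core {\it even} or {\it odd} according to the sign of
the permutation that it induces on the $2$-vertices.

\begin{lemma}\label{even}
If a core is a cycle with at most one chord, then all its automorphisms are
even.
\end{lemma}
\begin{proof}
Let $F$ be such a core in a reconstruction $G$, and list its $2$-vertices in
order along the cycle.  The ends of a chord are not consecutive on the cycle,
so successive vertices in the list are at distance at most $2$ in $F$.

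By Lemma~\ref{exchange}, the reconstructions form exactly two isomorphism
classes, and transposing two successive vertices of the list turns $G$ into a
reconstruction in the other class.  The new graph still has $F$ as a core, so
the step can be repeated.  These transpositions generate all permutations of
the $2$-vertices.  Hence $G_\pi\cong G$ if and only if $\pi$ is even.

If $\pi$ is induced by an automorphism of $F$, then extending that automorphism
by the identity outside $F$ gives an isomorphism from $G$ to $G_\pi$.  Thus
$\pi$ is even.
\end{proof}

\begin{lemma}\label{chord}
If $g\ge5$, then some $1$-core is a cycle with exactly one chord.
\end{lemma}
\begin{proof}
Let $F$ be a $1$-core with $s$ vertices, so $5\le s<2g$.  By minimality,
deleting a vertex from $F$ leaves fewer than $s$ edges.  If $F$ were
$3$-regular, then $s\ge6$, and such a deletion would leave $3s/2-3\ge s$ edges.
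Hence $F$ has a $2$-vertex, and deleting it shows that $|E(F)|=s+1$.  Thus $F$
has exactly two $3$-vertices, $x$ and $w$.  Since $s<2g$, there are no two
disjoint cycles in $F$, so $F$ consists of three internally disjoint
$x,w$-paths.  Let $Q$ be a shortest one.

Choose the $1$-core $F=G[S]$, over all reconstructions $G$, to make $Q$ as
short as possible.  It suffices to show that $Q$ is a single edge.  If it is
not, then let $x,y,z$ be its first three vertices (possibly $z=w$), so that
$N_G(y)=\{x,z,y^*\}$.  Let $H$ be a rival of $G$ at $\{x,y\}$.  By
Lemma~\ref{rival}(a), we have $xy\in E(H)$, we may name $x$ and $y$ in $H$ so
that $yz\in E(H)$, and no vertex outside $S$ other than $y^*$ has a neighbor in
$\{x,y\}$.  By Lemma~\ref{rival}(b), $yy^*\notin E(H)$.  Hence $y$ is a
$3$-vertex of the $1$-core $H[S]$.  So is $w$, by Lemma~\ref{rival}(a).  The
path $Q-x$ joins them in $H[S]$, contradicting the choice of $F$.
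\end{proof}

\begin{lemma}\label{odd}
Some core is a cycle with at most one chord and has an odd automorphism.
\end{lemma}
\begin{proof}
If $g$ is even, then rotate a $g$-cycle by one step.  If $g=3$, then reflect a
triangle.

Otherwise, $g$ is odd and at least $5$.  The core given by Lemma~\ref{chord}
consists of an edge $xw$ and two $x,w$-paths having $p$ and $q$ internal
vertices, where $p\le q$.  Since $p+2\ge g$ and $p+q+2<2g$, we have $p=g-2$ and
$q\in\{p,p+1\}$.  In particular, $p$ is odd.

If $q=p$, then fix $x$ and $w$ and interchange the two paths.  This acts on the
$2$-vertices as $p$ transpositions.  If $q=p+1$, then interchange $x$ and $w$
and reverse both paths.  This acts on the $2$-vertices as
$\frac{p-1}{2}+\frac{p+1}{2}=p$ transpositions.  In both cases the automorphism
is odd.
\end{proof}

The core in Lemma~\ref{odd} violates Lemma~\ref{even}.  Therefore all
reconstructions are isomorphic, and Theorem~\ref{main} follows.

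\begin{remark}
The multiplicities of the cards were used only to recognize regularity in
Lemma~\ref{regular}.  The rest of the argument is unchanged if
``reconstruction'' means a $3$-regular graph with a given {\it set} of cards.
Thus two $3$-regular $n$-vertex graphs with the same set of $(n-2)$-vertex
cards are isomorphic.
\end{remark}

\end{document}
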